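\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RC}{\mathbb{RC}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Log-Lipschitz perturbations of Talagrand's inequality]{Log-Lipschitz perturbations of Talagrand's transportation cost inequality on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transportation cost inequalities, Poincar\'e inequality, Perturbation of measures, Concentration of measure}
\subjclass{60E15, 26D10}

\begin{abstract}
The logarithmic Sobolev inequality is preserved when the measure is multiplied by the exponential of a Lipschitz function. We show that this is false for Talagrand's quadratic transportation cost inequality: a linear tilt of a smooth positive density on the plane can destroy it. We also find the threshold. If the inequality holds with constant $1$, it survives every $L$-Lipschitz perturbation with $L<2$, and the worst resulting constant, over all dimensions, is asymptotic to $4/(2-L)^2$ as $L\to2$. For every $L>2$ it can fail. On the line, or under an arbitrary lower bound on the curvature, it survives all Lipschitz perturbations.
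\end{abstract}
\maketitle

\section{Introduction}

\subsection{Talagrand's inequality and perturbation of measures}
A probability measure $\mu$ on $\R^d$ satisfies Talagrand's inequality $\T_2(C)$ if
\begin{equation}\label{T2}
W_2^2(\nu,\mu)\leq 2C\,\HH(\nu\mid\mu)
\end{equation}
for every probability measure $\nu$. Here $W_2$ is the quadratic Wasserstein distance and $\HH$ is the relative entropy. We write $C_T(\mu)\in[0,\infty]$ for the best constant in (\ref{T2}), and $C_P(\mu)$ for the best constant in the Poincar\'e inequality
\begin{equation}\label{P}
\Var_\mu(g)\leq C\int|\nabla g|^2\,d\mu .
\end{equation}
Talagrand \cite{Tal} proved $\T_2(1)$ for the standard Gaussian measure. Otto and Villani \cite{OV} showed that (\ref{T2}) follows from the logarithmic Sobolev inequality and that $C_P(\mu)\leq C_T(\mu)$; see also \cite{BGL}. Cattiaux and Guillin \cite{CG06} showed that it is strictly weaker than the logarithmic Sobolev inequality. By a theorem of Gozlan \cite{G09}, it is equivalent to dimension free Gaussian concentration for the powers of $\mu$.

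New examples for such inequalities are often obtained by perturbation, that is, by passing from $\mu$ to
\[
d\mu_f=\frac{e^f\,d\mu}{\int e^f\,d\mu}.
\]
There are two classical principles for the logarithmic Sobolev inequality. It passes from $\mu$ to $\mu_f$ when $f$ is bounded (Holley and Stroock \cite{HS}), and when $f$ is Lipschitz, whatever the Lipschitz constant (Aida and Shigekawa \cite{AS}). The first principle was extended to $\T_2$ in \cite{GRS}.

\begin{thm}[Gozlan--Roberto--Samson]
If $C_T(\mu)<\infty$ and $f$ is bounded, then $C_T(\mu_f)<\infty$.
\end{thm}

This paper decides whether the second principle extends as well. To our knowledge this was not known, even for linear $f$.

\subsection{A linear tilt can destroy the inequality}
Large Lipschitz perturbations do not preserve the Poincar\'e inequality, because they can overcome an exponential tail. A measure satisfying $\T_2$ has Gaussian tails, so this obstruction seems to be absent. The answer is nevertheless negative.

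\begin{thm}\label{counter}
For every $L>2$ there is a probability measure $\mu$ on $\R^2$, with a positive $C^\infty$ density, which satisfies $\T_2(1)$ and has the following property. For $f(x)=Lx_1$, the measure $\mu_f$ satisfies no Poincar\'e inequality, and hence no inequality $\T_2$.
\end{thm}

The measure is a Gaussian to which we add a sequence of thin ridges, tangent to its level circles. Along each ridge the density decays only exponentially. Transport can reach the Gaussian mass nearby by crossing a very narrow valley, whereas the Poincar\'e inequality has to use the ridge itself. The tilt then turns the ridges into traps. This mechanism is related to the ``rooms and passages'' examples for the Neumann Laplacian. Products with a Gaussian measure give examples in every dimension $d\geq2$.

\subsection{Presentation of the results}

\subsubsection{Notations}
The reference measures $\mu$ are absolutely continuous probability measures on Euclidean space $\R^d$. Inequality (\ref{P}) is required for locally Lipschitz $g\in L^2(\mu)$; it suffices to check it for bounded Lipschitz $g$. The letter $\kappa$ denotes universal constants, which in particular do not depend on $d$. We put
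\[
Q_tg(x)=\inf_{y}\Big\{g(y)+\frac{|x-y|^2}{2t}\Big\}.
\]

\subsubsection{Reduction to the Poincar\'e inequality}
In Sections \ref{SecRC} and \ref{SecP} we prove that a Lipschitz perturbation can destroy $\T_2$ only by destroying the Poincar\'e inequality.

\begin{thm}\label{reduction}
Suppose that $\mu$ satisfies $\T_2(C)$ and that $f$ is $L$-Lipschitz. Then, for every $\eta\in(0,1]$,
\[
C_P(\mu_f)\leq C_T(\mu_f)\leq(1+5\eta)\,C_P(\mu_f)+10^4\eta^{-4}\,C(1+CL^2).
\]
\end{thm}

\subsubsection{The threshold}
Let $\Gamma(L)$ be the supremum of $C_T(\mu_f)$ over all dimensions, all $\mu$ satisfying $\T_2(1)$ and all $L$-Lipschitz $f$. By scaling, the corresponding supremum under $\T_2(C)$ is $C\,\Gamma(L\sqrt C)$. Section \ref{SecEx} contains the proof of Theorem \ref{counter}, and of the next result, which shows that the number $2$ there is optimal.

\begin{thm}\label{threshold}
For $0\leq L<2$,
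\[
\frac{4}{(2-L)^2}\leq\Gamma(L)\leq\frac{4}{(2-L)^2}\Big(1+\kappa(2-L)^{2/5}\Big).
\]
For $L\geq2$, $\Gamma(L)=\infty$. The lower bounds hold already for $d=2$ and linear $f$.
\end{thm}

At $L=2$ the theorem excludes a uniform bound. We do not decide whether a single measure can lose the inequality at exactly this value.

\subsubsection{Two cases without a threshold}
The example of Theorem \ref{counter} is two dimensional, and its curvature is unbounded below. Section \ref{SecAll} shows that both features are necessary.

\begin{thm}\label{allL}
Suppose that $\mu$ satisfies $\T_2(C)$ and that $f$ is $L$-Lipschitz.
\begin{itemize}
\item[(i)] If $d=1$, then $C_T(\mu_f)\leq C\exp\big(\kappa(1+CL^2)\big)$.
\item[(ii)] If $d\mu=e^{-V}dx$ on $\R^d$, with $V$ smooth and $\nabla^2V\geq-K\,\mathrm{Id}$ for some $K\geq0$, then
\[
C_T(\mu_f)\leq C\exp\big(\kappa(1+KC)(1+CL^2)\big).
\]
\end{itemize}
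\end{thm}

When $KC$ is small enough, $\T_2$ implies a logarithmic Sobolev inequality \cite{OV}, and the finiteness in (ii) then follows from \cite{AS}. No smallness is assumed here.

\section{Relative concentration}\label{SecRC}

\subsection{Basic properties}
We need a form of Gaussian concentration which remains informative inside sets of very small measure.

\begin{defi}
The measure $\mu$ satisfies $\RC(\rho)$ if, for all disjoint Borel sets $A,B$,
\[
\mu(A)\mu(B)\leq3\,e^{-\dist(A,B)^2/\rho^2}\,\mu(B^c).
\]
\end{defi}

The prefactor $3$ has no special role.

\begin{lem}\label{prefactor}
Let $M\geq1$. If $\mu(A)\mu(B)\leq e^{M-\dist(A,B)^2/s^2}\mu(B^c)$ for all disjoint $A,B$, then $\mu$ satisfies $\RC(s\sqrt M)$.
\end{lem}
\begin{proof}
Since $A\subset B^c$, we also have $\mu(A)\mu(B)\leq\mu(B^c)$. Now use $\min(1,e^{M-x})\leq e^{1-x/M}$.
\end{proof}

\begin{lem}\label{T2RC}
The inequality $\T_2(C)$ implies $\RC(\sqrt{6C})$.
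\end{lem}
\begin{proof}
Let $r=\dist(A,B)$, $a=\mu(A)$ and $b=\mu(B^c)\geq a$. We may assume that $A$ and $B$ have positive measure.

If $b>1/2$, we use Marton's argument \cite{Mar}. The triangle inequality gives $r\leq W_2(\mu(\cdot\,|A),\mu)+W_2(\mu(\cdot\,|B),\mu)$, and therefore
\[
\mu(A)\mu(B)\leq e^{-r^2/(4C)}\leq2b\,e^{-r^2/(6C)}.
\]

If $b\leq1/2$, let $\nu=(1-2b)\mu+2b\,\mu(\cdot\,|A)$. Then $2b\leq\nu(A)\leq3b$. Every coupling of $\nu$ and $\mu$ gives $A\times B$ a mass of at least $\nu(A)-b\geq b$, so $W_2^2(\nu,\mu)\geq br^2$. The density $d\nu/d\mu$ is at most $3b/a$ on $A$ and at most $1$ elsewhere, so $\HH(\nu\mid\mu)\leq3b\log(3b/a)$. By (\ref{T2}), $a\leq3b\,e^{-r^2/(6C)}$.
\end{proof}

\subsection{Effect of a Lipschitz perturbation}

\begin{prop}\label{tiltRC}
If $\mu$ satisfies $\RC(\rho)$ and $f$ is $L$-Lipschitz, then $\mu_f$ is well defined and satisfies $\RC(\rho')$, with $\rho'^2=8\rho^2(5+2L^2\rho^2)$.
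\end{prop}
\begin{proof}
We may assume that $\ell=L\rho>0$ and that $0$ is a median of $f$. Applying $\RC(\rho)$ to the pairs $\{\pm f\geq s\}$, $\{\pm f\leq0\}$ gives $\mu(|f|\geq s)\leq6e^{-s^2/\ell^2}$. Hence
\[
I:=\int e^{2|f|}\,d\mu\leq1+12\sqrt\pi\,\ell e^{\ell^2}\leq11e^{2\ell^2}.
\]
In particular $\mu_f$ is well defined. By Lemma \ref{prefactor}, it is enough to prove that
\begin{equation}\label{goal}
\mu_f(A)\mu_f(B)\leq e^{5+2\ell^2-r^2/(8\rho^2)}\mu_f(B^c)
\end{equation}
whenever $r=\dist(A,B)>0$. Let $N\subset B^c$ be the open $r/2$-neighbourhood of $A$.

\emph{First case: $\mu(N)\leq1/2$.} For $j\in\mathbb Z$, let $A_j=A\cap\{j\leq f<j+1\}$, and let $N_j\subset N$ be its open $r/2$-neighbourhood. Applying $\RC(\rho)$ to $A_j$ and $N_j^c$ gives
\[
\mu(A_j)\leq6e^{-r^2/(4\rho^2)}\mu(N_j).
\]
On $N_j$ we have $j-Lr/2\leq f\leq j+1+Lr/2$. Thus each point lies in at most $Lr+2\leq2e^{Lr/2}$ of the sets $N_j$, and
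\[
\int_Ae^f\,d\mu\leq\sum_je^{j+1}\mu(A_j)\leq12\,e^{1+Lr-r^2/(4\rho^2)}\int_Ne^f\,d\mu .
\]
Since $Lr\leq2\ell^2+r^2/(8\rho^2)$, this implies (\ref{goal}).

\emph{Second case: $\mu(N)>1/2$.} Applying $\RC(\rho)$ to $B$ and $N$ gives $\mu(B)\leq3e^{-r^2/(4\rho^2)}$. By the Cauchy--Schwarz inequality,
\[
\int_Be^f\,d\mu\leq\sqrt{I\mu(B)},\qquad
\int_Ne^f\,d\mu\geq\frac{\mu(N)^2}{\int e^{-f}\,d\mu}\geq\frac1{4\sqrt I}.
\]
So $\mu_f(B)\leq4\sqrt3\,I\,e^{-r^2/(8\rho^2)}\mu_f(B^c)$. As $44\sqrt3<e^5$, (\ref{goal}) follows.
\end{proof}

\section{From the Poincar\'e inequality to Talagrand's inequality}\label{SecP}

We use the dual criterion of Bobkov and G\"otze \cite{BG}: $\T_2(C)$ holds if and only if $\int e^{Q_Cg}\,d\mu\leq1$ for every bounded Lipschitz $g$ with $\int g\,d\mu=0$.

\subsection{Functions bounded from above}
The Poincar\'e inequality is known to imply (\ref{T2}) for bounded densities \cite{CG06}. We need a dual version with an almost optimal constant. It is obtained by the Hamilton--Jacobi method of Bobkov, Gentil and Ledoux \cite{BGL}.

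\begin{lem}\label{bounded}
Suppose that $C_P(\mu)<\infty$. Let $0<a\leq2$ and $S=(1+a)C_P(\mu)$. If $g$ is bounded and Lipschitz, $g\leq a$ and $\int g\,d\mu\leq0$, then $\int e^{Q_Sg}\,d\mu\leq1$.
\end{lem}
\begin{proof}
First let $w$ be Lipschitz, with $0<w\leq e^{a/2}$ and $\int w^2\,d\mu=1$. Its mean $\bar w$ is at least $e^{-a/2}$. The function $\Phi(s)=s^2\log s^2-s^2+1$ satisfies $\Phi(1)=\Phi'(1)=0$, and $\Phi''\leq4+2a$ on $(0,e^{a/2}]$. Therefore
\[
\Ent_\mu(w^2)=\int\Phi(w)\,d\mu\leq(2+a)\int(w-1)^2\,d\mu=(2+a)\frac{2}{1+\bar w}\Var_\mu(w).
\]
Now $2/(1+\bar w)\leq1+\tanh(a/4)\leq1+a/4$, and $(1+a/2)(1+a/4)\leq1+a$. Hence
\begin{equation}\label{rLSI}
\Ent_\mu(w^2)\leq2S\int|\nabla w|^2\,d\mu .
\end{equation}

The function $(t,x)\mapsto Q_tg(x)$ is bounded and Lipschitz, and it solves $\partial_tQ_tg=-\frac12|\nabla Q_tg|^2$ almost everywhere. For $0<t\leq S$, set
\[
\varphi_t=\frac tS\,Q_tg\leq a,\qquad Z(t)=\int e^{\varphi_t}\,d\mu,\qquad w_t^2=\frac{e^{\varphi_t}}{Z(t)},\qquad G(t)=\frac{\log Z(t)}t .
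\]
We have $t\,\partial_t\varphi_t=\varphi_t-\frac S2|\nabla\varphi_t|^2$. Thus $G$ is locally Lipschitz and, for almost every $t$,
\[
t^2G'(t)=\Ent_\mu(w_t^2)-2S\int|\nabla w_t|^2\,d\mu .
\]
If $G(t)>0$, then $w_t\leq e^{a/2}$. By (\ref{rLSI}), $G'\leq0$ almost everywhere on $\{G>0\}$. Since $G(0^+)=S^{-1}\int g\,d\mu\leq0$, we conclude that $G(S)\leq0$.
\end{proof}

\subsection{Removing the upper bound}
The next proposition treats the large values of $g$ by relative concentration. Its closest precedents are the truncation method of \cite{CG06} and the criterion of \cite{G12}, which combines the Poincar\'e inequality with a tail condition on the line.

\begin{prop}\label{criterion}
If $\mu$ satisfies $\RC(\rho)$, then for every $\eta\in(0,1]$,
\[
C_T(\mu)\leq(1+5\eta)\,C_P(\mu)+17\eta^{-4}\rho^2 .
\]
\end{prop}
\begin{proof}
Assume that $C_P(\mu)<\infty$, and put
\[
q=1+\eta,\qquad T_1=q(1+2\eta)C_P(\mu)\leq(1+5\eta)C_P(\mu),\qquad T_2=17\eta^{-4}\rho^2 .
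\]
Let $g$ be bounded and Lipschitz, with mean zero. Define
\[
g_1=Q_{T_1}g,\qquad v=\min(g_1,\eta),\qquad u=Q_{T_2}g_1=Q_{T_1+T_2}g,\qquad\beta=\mu(g_1\geq\eta).
\]
We have to show that $\int e^u\,d\mu\leq1$.

Apply Lemma \ref{bounded}, with $a=2\eta$, to $q\min(g,\eta)$. Since $Q_S(q\min(g,\eta))=q\min(Q_{qS}g,\eta)$, we get $\int e^{qv}\,d\mu\leq1$. In particular
\begin{equation}\label{beta}
1-\beta\geq1-e^{-\eta}\geq\eta/2 .
\end{equation}
The function $s\mapsto(e^{qs}-1)/q-(e^s-1)$ is nonnegative on $\R$, and its value at $\eta$ is at least $(q-1)\eta^2/2=\eta^3/2$. Consequently
\begin{equation}\label{slack}
\int e^v\,d\mu\leq1-\beta\eta^3/2 .
\end{equation}

For $s>0$, the definition of $u$ shows that the sets $\{u>\eta+s\}$ and $\{g_1<\eta\}$ are at distance at least $\sqrt{2T_2s}$. By $\RC(\rho)$ and (\ref{beta}),
\[
\mu(u>\eta+s)\leq\frac{6\beta}\eta\,e^{-34s/\eta^4}.
\]
It follows that
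\[
\int(e^u-e^\eta)_+\,d\mu=\int_0^\infty e^{\eta+s}\mu(u>\eta+s)\,ds\leq\frac{6e\beta}{\eta\,(34\eta^{-4}-1)}\leq\frac{\beta\eta^3}2 .
\]
Finally $u\leq g_1$, so $e^u\leq e^v+(e^u-e^\eta)_+$. Adding (\ref{slack}) gives $\int e^u\,d\mu\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Lemma \ref{T2RC} and Proposition \ref{tiltRC}, $\mu_f$ satisfies $\RC(\rho')$ with $\rho'^2=48C(5+12CL^2)$. Since $17\rho'^2\leq10^4C(1+CL^2)$, Proposition \ref{criterion} gives the upper bound. The lower bound holds for every measure.
\end{proof}

\section{The counterexample and the threshold}\label{SecEx}

\subsection{Construction}
Fix $\sigma\in(0,1]$. Let $p(s)=(2\pi\sigma^2)^{-1/2}e^{-s^2/(2\sigma^2)}$, and let $\gamma$ be the measure on $\R^2$ with density $p(x_1)p(x_2)$. Then $C_P(\gamma)=C_T(\gamma)=\sigma^2$.

Fix a smooth nonzero function $b:\R\to[0,1]$ supported in $[-1,0]$. For each integer $k\geq2/\sigma$, choose a smooth function $\theta_k:\R\to[0,1]$ which is supported in $[0,k+1]$, equal to $1$ on $[1,k]$, and nonincreasing on $[1,\infty)$. Put
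\[
a_k(s)=e^{-s}\theta_k(s),\qquad y_k=k^3,\qquad c_k=p(2)\,p(y_k).
\]
The $k$-th ridge is the measure
\[
dm_k=c_k\,a_k(x_1)\,b\big(y_k(x_2-y_k)\big)\,dx .
\]
It is supported in $[0,k+1]\times[y_k-1/y_k,\,y_k]$, and its density is at most $c_k$. These rectangles are disjoint. Let $m=\sum_km_k$.

\begin{lem}\label{domination}
One has $m\leq\gamma$ on $\{x_1\leq2\}$. Moreover, $m(A)\leq\gamma(A-\sigma e_2)$ for every Borel set $A$, where $e_2=(0,1)$.
\end{lem}
\begin{proof}
The first claim follows from the choice of $c_k$. For the second one it suffices that $c_k\leq p(k+1)p(y_k-\sigma)$, that is,
\[
(k+1)^2-4\leq2\sigma k^3-\sigma^2 .
\]
This holds because $2\sigma k^3\geq4k^2\geq(k+1)^2$.
\end{proof}

In particular, the total mass $Z$ of $\gamma+m$ lies in $[1,2]$. The probability measure
\[
\mu^\sigma=Z^{-1}(\gamma+m)
\]
has a positive $C^\infty$ density.

\subsection{Talagrand's inequality before the tilt}

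\begin{prop}\label{before}
One has $\limsup_{\sigma\to0}C_T(\mu^\sigma)\leq4$.
\end{prop}
\begin{proof}
We check the two ingredients of Proposition \ref{criterion}.

\emph{Poincar\'e inequality.} On $[1,\infty)$ we have $a_k'\leq-a_k$. So every Lipschitz $h$ with $h(1)=0$ satisfies
\[
\int_1^\infty h^2a_k\leq-\int_1^\infty h^2a_k'=2\int_1^\infty hh'a_k .
\]
By the Cauchy--Schwarz inequality, this gives Hardy's inequality $\int_1^\infty h^2a_k\leq4\int_1^\infty h'^2a_k$.

Let $g$ be bounded and Lipschitz, with $\int g\,d\gamma=0$, and let $\chi(x)=\min(1,(x_1-1)_+)$. Apply Hardy's inequality to $\chi g$ on each horizontal line. Writing $\|\cdot\|_m$ and $\|\cdot\|_\gamma$ for the $L^2$ norms, we obtain
\begin{align*}
\|g\|_m&\leq\|\chi g\|_m+\|(1-\chi)g\|_m\\
&\leq2\|\nabla g\|_m+3\|g\one_{\{x_1\leq2\}}\|_m
\leq2\|\nabla g\|_m+3\sigma\|\nabla g\|_\gamma .
\end{align*}
The last step uses Lemma \ref{domination} and $\|g\|_\gamma\leq\sigma\|\nabla g\|_\gamma$. Squaring, and adding the Gaussian part, gives
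\[
C_P(\mu^\sigma)\leq4+10\sigma^2 .
\]

\emph{Relative concentration.} For a set $A$, let $A'=A\cup(A-\sigma e_2)$. By Lemma \ref{domination}, $(\gamma+m)(A)\leq2\gamma(A')$. If $r=\dist(A,B)>\sigma$, then $\dist(A',B')\geq r-\sigma$. Lemma \ref{T2RC}, applied to $\gamma$, gives
\[
\mu^\sigma(A)\mu^\sigma(B)\leq12Z^{-2}e^{-(r-\sigma)^2/(6\sigma^2)}\gamma(B^c)\leq e^{3-r^2/(12\sigma^2)}\mu^\sigma(B^c),
\]
where we used $(r-\sigma)^2\geq r^2/2-\sigma^2$. For disjoint sets with $r\leq\sigma$, the resulting bound is trivial. By Lemma \ref{prefactor}, $\mu^\sigma$ satisfies $\RC(6\sigma)$.

Proposition \ref{criterion} now yields $C_T(\mu^\sigma)\leq(1+5\eta)(4+10\sigma^2)+612\,\eta^{-4}\sigma^2$. Let $\sigma\to0$, and then $\eta\to0$.
\end{proof}

\subsection{The Poincar\'e inequality after the tilt}

\begin{prop}\label{after}
Fix $\sigma\in(0,1]$ and $\lambda\geq0$. Let $\nu$ be the probability measure proportional to $e^{\lambda x_1}\mu^\sigma$. Then $C_P(\nu)\geq4/(1-\lambda)^2$ if $\lambda<1$, and $C_P(\nu)=\infty$ if $\lambda\geq1$.
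\end{prop}
\begin{proof}
In this proof $k\to\infty$, and implicit constants may depend on everything except $k$. Fix a smooth function $\zeta$, supported in $[-2,1]$ and equal to $1$ on $[-1,0]$. We use the test functions
\[
g_k(x)=\xi_k(x_1)\,\zeta\big(y_k(x_2-y_k)\big),
\]
where $\xi_k$ is Lipschitz and supported in $[k/2,k+2]$, with $|\xi_k|+|\xi_k'|=O(e^k)$. The only ridge which meets the support of $g_k$ is $m_k$, and $g_k(x)=\xi_k(x_1)$ on that ridge. Put $n_k=c_ky_k^{-1}\int b$.

The support of $g_k$ has area $O(k/y_k)$. On it, the density of $\gamma$ is at most
\[
p(k/2)\,p(y_k-2/y_k)\leq e^{2/\sigma^2}p(k/2)\,p(y_k),
\]
and $|\nabla g_k|=O(k^3e^k)$. Hence
\[
\int|\nabla g_k|^2e^{\lambda x_1}\,d\gamma=O\big(n_k\,k^7e^{(2+\lambda)k}p(k/2)\big)=o(n_k).
\]
The $\nu$-measure of the support of $g_k$ tends to $0$. By the Cauchy--Schwarz inequality, $\Var_\nu(g_k)\geq(1-o(1))\int g_k^2\,d\nu$. Therefore
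\begin{equation}\label{rayleigh}
\frac1{C_P(\nu)}\leq\liminf_{k\to\infty}\frac{\int\xi_k'(s)^2e^{\lambda s}a_k(s)\,ds+o(1)}{\int\xi_k(s)^2e^{\lambda s}a_k(s)\,ds}.
\end{equation}

If $\lambda<1$, take $\xi_k(s)=e^{(1-\lambda)s/2}\sin(2\pi s/k)\one_{[k/2,k]}(s)$. The denominator in (\ref{rayleigh}) equals $k/4$, and the integral in the numerator equals
\[
\frac k4\Big(\frac{(1-\lambda)^2}4+\frac{4\pi^2}{k^2}\Big).
\]
This proves the first claim.

If $\lambda\geq1$, let $\xi_k$ be $1$ on $[k/2+1,k+1]$, zero outside $[k/2,k+2]$, and affine on the two remaining intervals. Recall that $a_k$ vanishes beyond $k+1$. The integral in the numerator is then at most $E_k=e^{(\lambda-1)(k/2+1)}\geq1$, while the denominator is at least $(k/2-1)E_k$. The quotient tends to $0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $s>2$. By Proposition \ref{before}, we can choose $\sigma$ with $C_T(\mu^\sigma)\leq s^2$. The image $\mu$ of $\mu^\sigma$ under $x\mapsto x/s$ satisfies $\T_2(1)$. For $f(x)=Lx_1$, Proposition \ref{after} with $\lambda=L/s$ gives
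\begin{equation}\label{lower}
C_P(\mu_f)\geq\frac4{(s-L)^2}\quad\text{if }0\leq L<s,\qquad C_P(\mu_f)=\infty\quad\text{if }L\geq s .
\end{equation}
Given $L>2$, take $s=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The lower bounds, including $\Gamma(2)=\infty$, follow by letting $s\downarrow2$ in (\ref{lower}).

Let $\mu$ satisfy $\T_2(1)$, so that $C_P(\mu)\leq1$, and let $f$ be $L$-Lipschitz with $L<2$. We bound $C_P(\mu_f)$ by a known argument (see \cite{CG22}). Given a bounded Lipschitz $g$, choose $c$ such that $(g-c)e^{f/2}$ has mean zero under $\mu$. The Poincar\'e inequality for this function gives
\[
\|g-c\|_{L^2(\mu_f)}\leq\|\nabla g\|_{L^2(\mu_f)}+\frac L2\|g-c\|_{L^2(\mu_f)} .
\]
Thus $C_P(\mu_f)\leq P:=4/(2-L)^2$. Theorem \ref{reduction} with $\eta=P^{-1/5}\leq1$ gives $C_T(\mu_f)\leq P+\kappa P^{4/5}$, which is the upper bound.
\end{proof}

\section{Stability under all Lipschitz perturbations}\label{SecAll}

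By scaling we may assume that $C=1$. In view of Theorem \ref{reduction}, it suffices to prove the bounds of Theorem \ref{allL} for $C_P(\mu_f)$.

\subsection{Dimension one}
We use Muckenhoupt's criterion \cite{Muc}, in the following form (see \cite[Chapter 6]{ABC}). For a probability measure $\nu$ with density $h$ and a point $x_0$, let $D(\nu,x_0)$ be the larger of
\[
\sup_{x\geq x_0}\nu[x,\infty)\int_{x_0}^x\frac1h\qquad\text{and}\qquad\sup_{x\leq x_0}\nu(-\infty,x]\int_x^{x_0}\frac1h ,
\]
with $0\cdot\infty=0$. Then $C_P(\nu)\leq4D(\nu,x_0)$ for every $x_0$, and $D(\nu,x_0)\leq2C_P(\nu)$ when $x_0$ is a median of $\nu$.

\begin{proof}[Proof of Theorem \ref{allL} (i)]
Let $h$ be the density of $\mu$ and $x_0$ a median of $\mu$. For $x\geq x_0$, put $F(x)=\mu[x,\infty)$ and $G(x)=\int_{x_0}^x1/h$, so that $FG\leq2$. Lemma \ref{T2RC} gives
\begin{equation}\label{tails}
F(x+s)\leq6e^{-s^2/6}F(x),\qquad x\geq x_0,\ s\geq0 .
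\end{equation}
Let $J=1+6\int_0^\infty Le^{Ls-s^2/6}\,ds\leq e^{\kappa(1+L^2)}$, and fix $x\geq x_0$ with $F(x)>0$. By Fubini's theorem and (\ref{tails}),
\[
\int_x^\infty e^fh\leq e^{f(x)}\Big(F(x)+\int_0^\infty Le^{Ls}F(x+s)\,ds\Big)\leq Je^{f(x)}F(x).
\]
For $0\leq s\leq x-x_0$ we have $G(x-s)\leq2/F(x-s)\leq12e^{-s^2/6}/F(x)$. Hence
\[
\int_{x_0}^x\frac{e^{-f}}h\leq e^{-f(x)}\Big(G(x)+\int_0^{x-x_0}Le^{Ls}G(x-s)\,ds\Big)\leq\frac{2Je^{-f(x)}}{F(x)} .
\]
The left half-line is treated in the same way. So $D(\mu_f,x_0)\leq2J^2$, and $C_P(\mu_f)\leq8J^2$.
\end{proof}

\subsection{Curvature bounded from below}
Deriving a spectral gap from concentration under a curvature bound is in the spirit of Wang \cite{Wang} and E.~Milman \cite{Mil}. In negative curvature, their results require the Gaussian rate to be large compared with the curvature. With relative concentration there is no such restriction.

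\begin{lem}\label{curv}
Let $d\nu=e^{-U}dx$, with $U$ smooth and $\nabla^2U\geq-R\,\mathrm{Id}$ for some $R>0$. If $\nu$ satisfies $\RC(\rho)$, then $C_P(\nu)\leq256R^{-1}e^{16R\rho^2}$.
\end{lem}
\begin{proof}
Let $P_t$ be the $\nu$-symmetric Markov semigroup generated by $\Delta-\nabla U\cdot\nabla$. Wang's Harnack inequality \cite{Wang} states that, for bounded $\varphi\geq0$,
\[
(P_t\varphi(x))^2\leq P_t(\varphi^2)(y)\exp\Big(\frac{R|x-y|^2}{1-e^{-2Rt}}\Big).
\]
Take $t=1/(2R)$, so that the exponent is at most $2R|x-y|^2$. Put $\delta=e^{-8R\rho^2}/4$. We claim that, whenever $0<\nu(E)\leq1/2$,
\begin{equation}\label{conductance}
\Theta:=\int_{E^c}P_t\one_E\,d\nu\geq\frac\delta2\,\nu(E).
\end{equation}

Suppose not. Let $A=E\cap\{P_t\one_E>1/2\}$ and $B=\{P_t\one_E<\delta\}$. The Harnack inequality gives $\dist(A,B)\geq2\rho$. We also have $\Theta=\int_E(1-P_t\one_E)\,d\nu$. By Markov's inequality,
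\[
\nu(A)\geq\nu(E)-2\Theta\geq\tfrac34\nu(E),\qquad\nu(B^c)\leq\nu(E)+\Theta/\delta\leq\tfrac32\nu(E)\leq\tfrac34 .
\]
Then $\RC(\rho)$ implies $3/16\leq\frac92e^{-4}$, which is false. This proves (\ref{conductance}).

By the Cheeger inequality of Lawler and Sokal \cite{LS}, a reversible Markov kernel with conductance at least $c$ has spectral gap at least $c^2/8$. Together with the spectral theorem, this gives
\[
\frac{\delta^2}{32}\Var_\nu(g)\leq\int g\,(g-P_tg)\,d\nu\leq t\int|\nabla g|^2\,d\nu ,
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allL} (ii)]
The function $Q_1f$ is $L$-Lipschitz, it satisfies $f-L^2/2\leq Q_1f\leq f$, and $Q_1f-|x|^2/2$ is concave. Mollifying it gives a smooth $L$-Lipschitz function $f_1$ with
\[
\nabla^2f_1\leq\mathrm{Id},\qquad\sup(f-f_1)-\inf(f-f_1)\leq1+L^2 .
\]
The potential of $\mu_{f_1}$ has Hessian at least $-(K+1)\,\mathrm{Id}$. By Lemma \ref{T2RC} and Proposition \ref{tiltRC}, $\mu_{f_1}$ satisfies $\RC(\rho)$ with $\rho^2=48(5+12L^2)$. Lemma \ref{curv} gives
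\[
C_P(\mu_{f_1})\leq\exp\big(\kappa(1+K)(1+L^2)\big).
\]
The bounded perturbation principle for the Poincar\'e inequality gives $C_P(\mu_f)\leq e^{1+L^2}C_P(\mu_{f_1})$, and the result follows.
\end{proof}

\begin{rem}
The exponential dependence on $L^2$ in Theorem \ref{allL} cannot be avoided. Let $\mu$ be the standard Gaussian measure on $\R$, and let $f(x)=L|x|$ with $L\geq1$. Testing (\ref{P}) on $\max(-1,\min(Lx,1))$ gives $C_P(\mu_f)\geq e^{L^2/2}/(\kappa L)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} S. Aida and I. Shigekawa, Logarithmic Sobolev inequalities and spectral gaps: perturbation theory, \emph{J. Funct. Anal.} 126 (1994).

\bibitem{ABC} C. An\'e et al., \emph{Sur les in\'egalit\'es de Sobolev logarithmiques}, Panoramas et Synth\`eses 10, Soc. Math. France, 2000.

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 80 (2001).

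\bibitem{BG} S. G. Bobkov and F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999).

\bibitem{CG06} P. Cattiaux and A. Guillin, On quadratic transportation cost inequalities, \emph{J. Math. Pures Appl.} 86 (2006).

\bibitem{CG22} P. Cattiaux and A. Guillin, Functional inequalities for perturbed measures with applications to log-concave measures and to some Bayesian problems, \emph{Bernoulli} 28 (2022).

\bibitem{G09} N. Gozlan, A characterization of dimension free concentration in terms of transportation inequalities, \emph{Ann. Probab.} 37 (2009).

\bibitem{G12} N. Gozlan, Transport-entropy inequalities on the line, \emph{Electron. J. Probab.} 17 (2012).

\bibitem{GRS} N. Gozlan, C. Roberto and P.-M. Samson, A new characterization of Talagrand's transport-entropy inequalities and applications, \emph{Ann. Probab.} 39 (2011).

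\bibitem{HS} R. Holley and D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, \emph{J. Statist. Phys.} 46 (1987).

\bibitem{LS} G. F. Lawler and A. D. Sokal, Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality, \emph{Trans. Amer. Math. Soc.} 309 (1988).

\bibitem{Mar} K. Marton, A simple proof of the blowing-up lemma, \emph{IEEE Trans. Inform. Theory} 32 (1986).

\bibitem{Mil} E. Milman, Isoperimetric and concentration inequalities: equivalence under curvature lower bound, \emph{Duke Math. J.} 154 (2010).

\bibitem{Muc} B. Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} 44 (1972).

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).

\bibitem{Tal} M. Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996).

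\bibitem{Wang} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, \emph{Probab. Theory Related Fields} 109 (1997).

\end{thebibliography}

\end{document}
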